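\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\fS{\mathfrak S}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\ex{\mathbf e}
\newcommand\bpi{\boldsymbol\pi}
\newcommand\tg{\tilde\gamma}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}

\title[Pattern counts in 132-avoiding permutations]
{A short proof of the limit theorem for pattern counts in random
132-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson proved that the pattern counts of a uniform 132-avoiding permutation,
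suitably scaled, converge jointly and with all moments to positive functionals
of a Brownian excursion. We deduce the whole theorem from one deterministic
count: an occurrence of a pattern is a set of arches of a Dyck path, and when
its innermost arches are fixed, the number of ways to complete it is a product
of binomial coefficients. The proof needs no recursions or generating
functions, and it gives an explicit formula for every limit.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For permutations $\sigma=\sigma_1\dotsm\sigma_k$ and $\pi=\pi_1\dotsm\pi_n$,
write $n_\sigma(\pi)$ for the number of subsequences of $\pi$ whose entries are
in the same relative order as those of $\sigma$. These subsequences are the
\emph{occurrences} of $\sigma$. Denote by $\fS_n(132)$ the set of permutations
of length $n$ with no occurrence of $132$, and put
$\fS_*(132):=\bigcup_{n\ge1}\fS_n(132)$. It is classical that $|\fS_n(132)|$ is
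the Catalan number $C_n$ \cite[Section 2.2.1]{Knuth}. Throughout, $\bpi_n$ is a
uniformly random element of $\fS_n(132)$.

B\'ona \cite{Bona1,Bona2} studied the mean of $n_\sigma(\bpi_n)$ for monotone
patterns, patterns of length 3 and some others, and Janson, Nakamura and
Zeilberger \cite{JNZ} computed higher moments for small $n$. Janson \cite{J132}
then proved a limit theorem for all $\sigma$, stated as Theorem~\ref{Tmain}
below.

His proof, the only earlier one that we know, has two separate halves.
Convergence in distribution comes from the left heights of a random binary tree
read in inorder. This uses Aldous's invariance principle \cite{Aldous}, a
transfer of that principle to the inorder, and Marckert's comparison of left
and right heights \cite{Marckert}. Convergence of moments comes from a
recursion for the counts, an induction over mixed moments in subcritical
Galton--Watson trees, and singularity analysis.

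Here both halves are replaced by a single estimate, Lemma~\ref{Lcount}, which
holds for every Dyck path. Apart from textbook facts, we then need only the
convergence of a uniform Dyck path to the Brownian excursion \cite{Kaigh} and
two basic properties of the excursion, recalled in Section~\ref{Sbrown}. We
also obtain a product formula for all the limit variables. In \cite{J132} they
are described through a polynomial that is written out only in examples, and
the possibility of a simpler description is raised in \cite[Section 1]{J321}.

\begin{remark}
Several ingredients are borrowed. The coding by Dyck paths is Knuth's stack
bijection \cite{Knuth}. That it turns patterns into subsystems of arches is
explained by Albert and Bouvel \cite{AB}, and Dyck paths are used for other
Brownian limits of pattern-avoiding permutations in \cite{HRS,J321}. The idea
of placing the left-to-right minima of the pattern first, and expressing the
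remaining choices through minima of a height function, is Janson's
\cite[Section 7]{J132}. The quantities $L_{ab}$ below are the edge lengths of
the tree that Aldous \cite{Aldous} and Le Gall \cite{LeGall} attach to an
excursion with marked times. Controlling moments by the maximum of a path is a
standard device; a bound of this kind appears for the pattern 321 in
\cite{J321}.
\end{remark}

\section{Main results}\label{Sresults}

For $\sigma$ of length $k$, let $D(\sigma):=1+|\{i<k:\sigma_i>\sigma_{i+1}\}|$
and $\lambda(\sigma):=k+D(\sigma)$.

\begin{theorem}[{Janson \cite[Theorem 2.1]{J132}}]\label{Tmain}
There is a family of random variables $\Lambda_\sigma$, $\sigma\in\fS_*(132)$,
with the following properties.
\begin{enumerate}
\item[(i)] As $n\to\infty$, jointly for all $\sigma\in\fS_*(132)$,
\[
 n^{-\lambda(\sigma)/2}\,n_\sigma(\bpi_n)\dto\Lambda_\sigma .
\]
\item[(ii)] $\Lambda_\sigma>0$ almost surely.
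\item[(iii)] Each $\Lambda_\sigma$ has finite moments of all orders. For any
$\sigma^{(1)},\dots,\sigma^{(M)}\in\fS_*(132)$, distinct or not,
\[
 \E\prod_{\nu=1}^M n_{\sigma^{(\nu)}}(\bpi_n)
 \sim n^{\sum_\nu\lambda(\sigma^{(\nu)})/2}\,
 \E\prod_{\nu=1}^M\Lambda_{\sigma^{(\nu)}} .
\]
In particular $\E n_\sigma(\bpi_n)\sim A_\sigma n^{\lambda(\sigma)/2}$ with
$A_\sigma:=\E\Lambda_\sigma>0$.
\item[(iv)] $\Lambda_{k\dotsm1}=1/k!$, and no other $\Lambda_\sigma$ is almost
surely constant.
\end{enumerate}
\end{theorem}

To describe the limits, fix $\sigma\in\fS_k(132)$. Let $\mu_1>\dots>\mu_d$ be
its \emph{left-to-right minima}, the entries that are smaller than all earlier
entries. For $i>1$, the entry $\sigma_i$ is one of them exactly when
$\sigma_{i-1}>\sigma_i$, because in that case an earlier smaller entry would
form a 132 with $\sigma_{i-1}\sigma_i$. Hence
\begin{equation}\label{dq}
 d=D(\sigma),\qquad \lambda(\sigma)=2d+q,\qquad\text{where } q:=k-d .
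\end{equation}
For each of the other $q$ entries, the $\mu_i$ that are both earlier and
smaller form a nonempty run $\mu_a,\dots,\mu_b$. Let $r_{ab}$ be the number of
entries with this run, for $1\le a\le b\le d$. Thus $\sum r_{ab}=q$.

Let $\cE_T$ be the set of continuous $f:[0,T]\to[0,\infty)$ with $f(0)=f(T)=0$,
with the supremum norm $\|\cdot\|$. For $f\in\cE_T$ write
$m(x,y):=\min_{[x,y]}f$. Given $t=(t_1,\dots,t_d)$ with $0<t_1<\dots<t_d<T$,
put $t_0:=0$, $t_{d+1}:=T$ and
\begin{equation}\label{L}
 L_{ab}(f;t):=m(t_a,t_b)-\max\{m(t_{a-1},t_b),\,m(t_a,t_{b+1})\}.
\end{equation}
Clearly $0\le L_{ab}\le\|f\|$. With the convention $0^0=1$, define
\begin{equation}\label{F}
 F_\sigma(f):=\int_{0<t_1<\dots<t_d<T}\ \prod_{a\le b}
 \frac{L_{ab}(f;t)^{r_{ab}}}{r_{ab}!}\dd t .
\end{equation}

\begin{theorem}\label{Tformula}
Theorem~\ref{Tmain} holds with $\Lambda_\sigma=F_\sigma(\sqrt2\,\ex)$, where
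$\ex\in\cE_1$ is a standard Brownian excursion, the same for all $\sigma$.
\end{theorem}

\begin{example}
For $\sigma=1\dotsm k$ we have $d=1$, and the integrand in \eqref{F} is
$f(t_1)^{k-1}/(k-1)!$. For $213$, $231$ and $312$ we have $d=2$, and the
integrands are, respectively,
\[
 m(t_1,t_2),\qquad f(t_1)-m(t_1,t_2),\qquad f(t_2)-m(t_1,t_2).
\]
These agree with the examples in \cite[Section 7]{J132}.
\end{example}

The two theorems are proved together in Section~\ref{Sproof}. The symbols $k$,
$d$, $q$ and $r_{ab}$ always refer to the pattern $\sigma$ at hand.

\section{Dyck paths}\label{Sdyck}

An \emph{excursion interval} of $f\in\cE_T$ at level $c\ge0$ is a connected
component of $\{x:f(x)>c\}$. Two excursion intervals, at any levels, are nested
or disjoint.

We view each of the $C_n$ Dyck paths of length $2n$ as a function
$\gamma\in\cE_{2n}$ with slope $\pm1$ on every \emph{step} $[j-1,j]$. Its
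excursion intervals at integer levels are its \emph{arches}. An arch starts
with an up-step and ends with a down-step, and every step starts or ends
exactly one arch. So there are $n$ arches, with distinct left endpoints and
distinct right endpoints.

Given a set $\cB$ of $k$ arches, label them $k,\dots,1$ in increasing order of
left endpoint. Then list them as $B_1,\dots,B_k$ in increasing order of right
endpoint. The labels, read in this order, form a permutation $\pi=\pi(\cB)$.
For $i<j$,
\begin{equation}\label{order}
\begin{aligned}
 \pi_i<\pi_j&\iff B_i\subset B_j,\\
 \pi_i>\pi_j&\iff B_i\text{ lies entirely to the left of }B_j .
\end{aligned}
\end{equation}
Write $\pi_\gamma$ for the permutation obtained from all arches of $\gamma$.
For example, the path with arches $(1,3)$, $(3,5)$, $(0,6)$, $(6,8)$ gives
$3241$. The next lemma is well known \cite{Knuth,AB}.

\begin{lemma}\label{Lbij}
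The map $\gamma\mapsto\pi_\gamma$ is a bijection from the Dyck paths of length
$2n$ to $\fS_n(132)$. Moreover, $n_\sigma(\pi_\gamma)$ is the number of sets
$\cB$ of arches of $\gamma$ with $\pi(\cB)=\sigma$.
\end{lemma}

\begin{proof}
The second claim is immediate from \eqref{order}. An occurrence of 132 would be
an arch contained in two disjoint arches, so $\pi_\gamma\in\fS_n(132)$. By
\eqref{order}, $\pi_\gamma$ determines the order of the first and last steps of
all arches, and hence determines $\gamma$. The map is thus an injection between
two sets of size $C_n$.
\end{proof}

\begin{lemma}\label{Locc}
A set $\cB$ of arches has $\pi(\cB)=\sigma$ if and only if it consists of
\begin{itemize}
\item $d$ disjoint arches $I_1,\dots,I_d$, numbered from left to right, and
\item for each $a\le b$, exactly $r_{ab}$ further arches that contain
$I_a,\dots,I_b$ and no other $I_i$.
\end{itemize}
In this case $I_1,\dots,I_d$ are the minimal members of $\cB$ under inclusion.
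\end{lemma}

\begin{proof}
By \eqref{order}, one entry of $\pi(\cB)$ is earlier and smaller than another
exactly when its arch is contained in the other's. So the left-to-right minima
correspond to the minimal members of $\cB$, and the description is necessary by
the definition of $r_{ab}$.

Conversely, suppose that $\cB$ fits the description. Its minimal members are
clearly the $I_i$. Attach to each $B\in\cB$ the nonempty index interval
$\{i:I_i\subseteq B\}$. Members with the same index interval form a chain under
inclusion, of prescribed length. Members with different index intervals are
nested, or lie side by side, exactly as their index intervals do. Hence, by
\eqref{order}, all sets that fit the description, in any Dyck path, give the
same permutation. By necessity, one such set consists of all arches of the path
that codes $\sigma$. That permutation is therefore $\sigma$.
\end{proof}

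\section{The basic count}\label{Scount}

Fix $f\in\cE_T$ and $t$ as in \eqref{L}. Say that an excursion interval has
\emph{type} $(a,b)$ if it contains $t_a,\dots,t_b$ and no other $t_i$. Points
$x\le y$ lie in a common excursion interval at level $c$ if and only if
$m(x,y)>c$. Consequently there is an excursion interval of type $(a,b)$ at
level $c$, necessarily unique, if and only if
\begin{equation}\label{levels}
 \max\{m(t_{a-1},t_b),\,m(t_a,t_{b+1})\}\le c<m(t_a,t_b).
\end{equation}
These levels form a half-open interval of length $L_{ab}(f;t)$.

For a Dyck path $\gamma$ of length $2n$, define $\tg\in\cE_1$ by
$\tg(x):=n^{-1/2}\gamma(2nx)$.

\begin{lemma}\label{Lcount}
There is a constant $K_\sigma$ such that, for every $n\ge1$ and every Dyck path
$\gamma$ of length $2n$,
\[
 \bigl|n^{-\lambda(\sigma)/2}\,n_\sigma(\pi_\gamma)-F_\sigma(\tg)\bigr|
 \le K_\sigma\, n^{-1/2}\,(1+\|\tg\|)^k .
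\]
\end{lemma}

\begin{proof}
Let $H:=\|\gamma\|\ge1$. Implicit constants depend only on $\sigma$, and we
ignore the null set of integer times. For $x\in(0,2n)$, let $I(x)$ be the
smallest arch containing $x$. This is the arch whose first or last step
contains $x$, so each arch equals $I(x)$ for a set of $x$ of measure 2. Also,
an arch contains $I(x)$ if and only if it contains $x$.

Call $t$, with $0<t_1<\dots<t_d<2n$, \emph{good} if $I(t_1),\dots,I(t_d)$ are
pairwise disjoint. Every choice of $d$ disjoint arches comes from a set of good
$t$ of measure $2^d$. Let $N_{ab}(t)$ count the arches of type $(a,b)$ other
than $I(t_1),\dots,I(t_d)$. Lemmas \ref{Lbij} and \ref{Locc} give the exact
formula
\begin{equation}\label{exact}
 2^d\,n_\sigma(\pi_\gamma)
 =\int_{t\text{ good}}\ \prod_{a\le b}\binom{N_{ab}(t)}{r_{ab}}\dd t .
\end{equation}
We compare this with $F_\sigma(\gamma)$.

Let $t$ be good. The arches of type $(a,b)$ correspond to the integers $c$ in
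\eqref{levels}, and at most one of them is an $I(t_i)$. Hence
$|N_{ab}(t)-L_{ab}(\gamma;t)|\le2$. Up to the factor $\prod1/r_{ab}!$, the
integrand in \eqref{exact} is a product of $q$ factors $N_{ab}-j=L_{ab}+O(1)$,
and $0\le L_{ab}\le H$. It thus differs from the integrand in \eqref{F} by
$O(qH^{q-1})$; for $q=0$ both are 1.

If $t$ is not good, then $t_j\in I(t_i)$ for some $i\ne j$. At most $H$ arches
contain a given $t_j$, so this confines $t_i$ to a set of measure at most $2H$.
Such $t$ therefore have total measure $O(n^{d-1}H)$, while the integrand in
\eqref{F} is at most $H^q$. Altogether,
\[
 2^d\,n_\sigma(\pi_\gamma)
 =F_\sigma(\gamma)+O\bigl(qn^dH^{q-1}+n^{d-1}H^{q+1}\bigr).
\]
By scaling, $F_\sigma(\gamma)=2^dn^{d+q/2}F_\sigma(\tg)$ and
$H=n^{1/2}\|\tg\|$. Divide by $2^dn^{d+q/2}$, and use \eqref{dq} and
$q+1\le k$.
\end{proof}

\section{Moments of the height}\label{Sheight}

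Let $\gamma_n$ be a uniformly random Dyck path of length $2n$. We include the
usual short proof of the following classical bound.

\begin{lemma}\label{Lheight}
$\sup_n\E\|\tg_n\|^p<\infty$ for every $p>0$.
\end{lemma}

\begin{proof}
Let $S$ be a uniformly random walk from $0$ to $-1$ with $n$ up-steps and $n+1$
down-steps. Rotate its steps cyclically so that they start at the first time
when $S$ is minimal. The result is a Dyck path followed by a down-step, and
each Dyck path arises from exactly $2n+1$ walks (the cycle lemma \cite{DM}). We
may thus take this path as $\gamma_n$, and then
$\|\gamma_n\|\le\max S-\min S$.

If $\|\gamma_n\|\ge2h$ for an integer $h\ge1$, then $h\le n$ and $S$ visits $h$
or $-h-1$. By the reflection principle, each of these two visits has
probability
\[
 \binom{2n+1}{n-h}\Big/\binom{2n+1}{n}
 =\prod_{j=1}^h\frac{n+1-j}{n+1+j}
 \le\prod_{j=1}^h e^{-j/(n+1)}\le e^{-h^2/(4n)} .
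\]
So $\PP(\|\gamma_n\|\ge2h)\le2e^{-h^2/(4n)}$, and the lemma follows.
\end{proof}

\section{The limit functional}\label{Sbrown}

\begin{lemma}\label{LF}
The functional $F_\sigma$ is continuous on $\cE_1$, and
$0\le F_\sigma(f)\le\|f\|^q$ there. If $f\in\cE_1$ is monotone on no interval,
then $F_\sigma(f)>0$.
\end{lemma}

\begin{proof}
The first sentence follows from $0\le L_{ab}(f;t)\le\|f\|$ and
$|L_{ab}(f;t)-L_{ab}(g;t)|\le2\|f-g\|$.

Suppose that $f$ is monotone on no interval. Then every open interval
$J\subseteq(0,1)$ contains an excursion interval. Indeed, there are $x<x'<y'<y$
in $J$ with $f(x)<f(x')$ and $f(y')>f(y)$. For $c:=\max\{f(x),f(y)\}$, the set
$\{f>c\}$ contains $x'$ or $y'$, but neither $x$ nor $y$.

We can therefore copy the arches of the path that codes $\sigma$ by excursion
intervals of $f$, preserving inclusion and left-to-right order. To do so, split
$(0,1)$ into one subinterval for each outermost arch, choose an excursion
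interval in each, and repeat inside the chosen intervals. Now pick $t_i$ in the
copy of the $i$th minimal arch. Whenever $r_{ab}>0$, one of the copies has type
$(a,b)$ by Lemma~\ref{Locc}, so $L_{ab}(f;t)>0$ by \eqref{levels}. The
integrand in \eqref{F} is thus positive at this $t$. Since it is continuous and
nonnegative, $F_\sigma(f)>0$.
\end{proof}

We use the following three facts about the standard Brownian excursion $\ex$.
\begin{enumerate}
\item[(B1)] $\tg_n\dto\sqrt2\,\ex$ in the supremum norm.
\item[(B2)] Almost surely, $\ex$ is monotone on no interval.
\item[(B3)] $\PP(\|\ex\|<\varepsilon)>0$ for every $\varepsilon>0$.
\end{enumerate}
Fact (B1) is Kaigh's theorem \cite{Kaigh} for simple random walk. The other two
are inherited from a Brownian motion $W$ on $[0,1]$. By Vervaat \cite{Vervaat},
we may take $\ex(x)=\beta((\tau+x)\bmod1)-\beta(\tau)$, where
$\beta(x):=W(x)-xW(1)$ and $\tau$ is the time at which $\beta$ is minimal. Then
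(B2) holds because $W$ is almost surely nowhere differentiable, whereas a
monotone function is differentiable almost everywhere. Fact (B3) holds because
$\|\ex\|\le4\|W\|$ and $\PP(\|W\|<\varepsilon/4)>0$.

\section{Proof of Theorems \ref{Tmain} and \ref{Tformula}}\label{Sproof}

By Lemma~\ref{Lbij} we may take $\bpi_n=\pi_{\gamma_n}$. Put
\[
 X_{\sigma,n}:=n^{-\lambda(\sigma)/2}\,n_\sigma(\bpi_n),
 \qquad \Lambda_\sigma:=F_\sigma(\sqrt2\,\ex).
\]

(i) By (B1) and the continuity of $F_\sigma$, we have
$F_\sigma(\tg_n)\dto\Lambda_\sigma$, jointly for all $\sigma$. By Lemmas
\ref{Lcount} and \ref{Lheight}, $X_{\sigma,n}-F_\sigma(\tg_n)\to0$ in
probability for each $\sigma$. Hence $X_{\sigma,n}\dto\Lambda_\sigma$ jointly.

(ii) This follows from Lemma~\ref{LF} and (B2).

(iii) Lemmas \ref{Lcount} and \ref{LF} give
$0\le X_{\sigma,n}\le(K_\sigma+1)(1+\|\tg_n\|)^k$. By Lemma~\ref{Lheight}, the
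products $\prod_\nu X_{\sigma^{(\nu)},n}$, $n\ge1$, are then bounded in $L^2$,
and so uniformly integrable. By (i), their means converge to
$\E\prod_\nu\Lambda_{\sigma^{(\nu)}}$, and this limit is finite. It is positive
by (ii).

(iv) If $\sigma=k\dotsm1$, then $d=k$ and the integrand in \eqref{F} is 1, so
$\Lambda_\sigma=1/k!$. For any other $\sigma$ we have $q\ge1$ and
$0<\Lambda_\sigma\le(\sqrt2\,\|\ex\|)^q$ almost surely. By (B3),
$\Lambda_\sigma$ falls below any given positive number with positive
probability. Being positive, it cannot be constant. \qed

\section{Further comments}\label{Sfurther}

The recursions in \cite{J132} yield more than Theorem~\ref{Tmain} asserts,
namely exact generating functions and a way to compute the higher moments. We
have not reproved those results. The constants $A_\sigma$, however, can be read
off from \eqref{F}, using the following theorem of Aldous \cite{Aldous} (see
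also \cite{LeGall}), which was not needed above.

Let $t_1<\dots<t_d$ be the order statistics of $d$ independent uniform points
of $[0,1]$, independent of $\ex$. Almost surely, the intervals $[a,b]$ with
$L_{ab}(\ex;t)>0$ are the sets of leaves below the $2d-1$ vertices of a full
plane binary tree with leaves $1,\dots,d$. For each of the $C_{d-1}$ trees, the
law of these $2d-1$ lengths, restricted to the event that this tree occurs, has
density $d!\,2^{d+1}se^{-2s^2}$, where $s$ is their sum.

Let $c_\sigma$ be the number of these trees in which every $[a,b]$ with
$r_{ab}>0$ appears, and write $\lambda=\lambda(\sigma)$. Dirichlet's integral
gives
\begin{equation}\label{mean}
 A_\sigma=c_\sigma\,2^{q/2+d+1}\int_0^\infty
 \frac{s^{\lambda-2}}{(\lambda-2)!}\,se^{-2s^2}\dd s
 =c_\sigma\,\frac{\Gamma(\lambda/2)}{(\lambda-2)!}.
\end{equation}
For instance, $c_{3214}=2$ and $c_{3241}=1$ give $A_{3214}=\sqrt\pi/32$ and
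$A_{3241}=\sqrt\pi/64$, the values found in \cite{J132}. First moments for the
corresponding problem of embedding a tree in a plane tree were obtained with
generating functions in \cite{GGLS}, and we claim no novelty for \eqref{mean}.

\end{document}
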